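\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}_k}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Polynomial functors and Fock space\\ via Jucys--Murphy elements}
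\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong, Touz\'e and Yacobi proved that strict polynomial functors over an infinite
field of characteristic $p$ categorify the Fock space representation of
$\widehat{\mathfrak{sl}}_p$ (of $\mathfrak{sl}_\infty$ if $p=0$). We give a short
proof, valid for all $p$. The categorical data are pulled back from the symmetric
groups. The action on the Grothendieck group is found by observing that the
projections onto the weight subcategories are both triangular and symmetric in the
basis of Schur functions.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an infinite field of characteristic $p\ge0$, and $\g$ is the
complex Kac--Moody algebra $\mathfrak{sl}_\infty$ when $p=0$ and
$\widehat{\mathfrak{sl}}_p$ when $p>0$. Let $\PP$ be the category of strict
polynomial functors over $k$, due to Friedlander and Suslin \cite{FS}. Following
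earlier work of Hong and Yacobi on an inverse limit of categories of polynomial
representations \cite{HY}, Hong, Touz\'e and Yacobi showed that $\PP$ is a
$\g$-categorification of Fock space \cite[Theorem 6.1]{HTY}.

Their proof rests on the theory of Weyl modules. It uses the
Akin--Buchsbaum--Weyman filtration, the eigenvalues of Casimir operators on its
factors, the vanishing of Ext groups between Weyl and Schur functors, and Donkin's
description of the blocks. The Casimir operators are responsible for the hypothesis
$p\neq2$, which the authors note can be removed with hyperalgebras. Losev's
exposition \cite{Lo} also starts from Weyl filtrations, Casimir operators and
linkage. Brundan, Savage and Webster \cite{BSW} derive Kac--Moody actions from
Heisenberg actions, such as the one on $\PP$ in \cite{HY2}. That route needs a
substantial general theorem, and leaves the Grothendieck group to be computed
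separately.

Our purpose is to prove the theorem of \cite{HTY}, for the same data and for every
$p$, with none of these tools. There are two steps. First, an object of $\PP$ of
degree $d$ is a linear functor on a category of $\Sy_d$-modules, and the functors
$\E$ and $\F$ of \cite{HTY} are precomposition with induction and restriction. The
adjunctions, the Hecke relations and the weight decomposition then come from the
group algebras $k\Sy_d$. Second, projection onto a weight subcategory induces an
operator on symmetric functions. In the Schur basis this operator is triangular
because simple objects have highest weights, and symmetric because every
permutation is conjugate to its inverse. So it is diagonal, and Pieri's rule gives
the Fock space formulas.

The closest precedent for the first step is \cite[\S7.6]{CR}, where Chuang and
Rouquier use their structure theory to transfer $\mathfrak{sl}_2$-categorifications
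from Hecke algebras to $q$-Schur algebras by way of Young modules. The computation
of contents in Lemma \ref{content} goes back to Jucys and Murphy \cite{Ju,Mu}, and
the description of $i$-restriction by central characters is classical for
symmetric groups (see \cite{Kl}). The second step borrows the argument by which
Macdonald shows that his polynomials are orthogonal eigenfunctions
\cite[VI.4]{Mac}. Its use here, in place of Weyl modules, is the point that we have
not seen elsewhere.

Besides the definition of Fock space and elementary properties of Schur functions,
we quote only the general facts on $\PP$ in Section \ref{sec:P}, chiefly that simple
objects are classified by highest weights.

\section{Type A Kac--Moody algebras}

We regard $\Z/p\Z$ as a subring of $k$. It indexes the Chevalley generators
$e_i,f_i$ of $\g$ and the simple roots $\alpha_i$, which are linearly independent in
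the weight lattice $P$. The box in row $r$ and column $s$ of a Young diagram has
\emph{content} $s-r\in\Z/p\Z$. If a partition $\lambda$ has $m_i(\lambda)$ boxes of
content $i$, put
\[
\wt(\lambda)=\Lambda_0-\sum_i m_i(\lambda)\alpha_i ,
\]
where $\Lambda_0$ is the fundamental weight attached to $0$. We write
$\mu\to\lambda$ if $\lambda$ is $\mu$ with one box added, and
$\mu\xrightarrow{i}\lambda$ if that box has content $i$. Thus, given
$\mu\to\lambda$, we have $\mu\xrightarrow{i}\lambda$ exactly when
$\wt(\mu)=\wt(\lambda)+\alpha_i$.

Let $B$ be the algebra of symmetric functions in $x_1,x_2,\dots$ with complex
coefficients. The \emph{Fock space} is the integrable representation of $\g$ on $B$
in which the Schur function $s_\lambda$ has weight $\wt(\lambda)$ and
\begin{equation}\label{fock}
e_is_\lambda=\sum_{\mu\xrightarrow{i}\lambda}s_\mu,\qquad
f_is_\lambda=\sum_{\lambda\xrightarrow{i}\mu}s_\mu
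\end{equation}
(see \cite{MM,LLT}).

We need the following facts from \cite[Chapter I]{Mac}. In the lexicographic order,
$s_\lambda$ has leading term $x^\lambda$. The $s_\lambda$ are orthonormal for a
symmetric bilinear form $\langle\,,\rangle$. The products $h_\nu$ of complete
symmetric functions form a basis of $B$, and $\langle b,h_\nu\rangle$ is the
coefficient of $x^\nu$ in $b$. Finally, we have the Pieri and branching rules for
one box:
\begin{equation}\label{pieri}
s_1s_\lambda=\sum_{\lambda\to\mu}s_\mu,\qquad
\text{coefficient of $t$ in }s_\lambda(t,x_1,x_2,\dots)=\sum_{\mu\to\lambda}s_\mu .
\end{equation}

\section{The definition of $\g$-categorification}

The degenerate affine Hecke algebra $DH_r$ is generated by commuting elements
$y_1,\dots,y_r$ and the Coxeter generators $\tau_1,\dots,\tau_{r-1}$ of $\Sy_r$,
subject to
\[
\tau_iy_j=y_j\tau_i\quad(j\neq i,i+1),\qquad \tau_iy_i-y_{i+1}\tau_i=1 .
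\]
This is the convention adopted in \cite[Remark 3.4]{HTY}. We write $K(\mathcal C)$
for the complexified Grothendieck group of an abelian category $\mathcal C$.

\begin{definition}[\cite{R}; {\cite[Definition 3.3]{HTY}}]\label{def}
A \emph{$\g$-categorification} on a $k$-linear abelian category $\mathcal C$
consists of
\begin{enumerate}
\item[(1)] exact endofunctors $E,F$ and an adjunction $\Hom(EM,N)\simeq\Hom(M,FN)$,
\item[(2)] elements $X\in\End(E)$ and $T\in\End(E^2)$,
\item[(3)] a decomposition $\mathcal C=\bigoplus_{\omega\in P}\mathcal C_\omega$.
\end{enumerate}
The adjunction turns precomposition with $X_M$ into postcomposition with
$X^\circ_N$, for a unique $X^\circ\in\End(F)$. Denote by $E_a\subset E$ and
$F_a\subset F$ the generalized eigenspaces of $X$ and $X^\circ$ for $a\in k$. The
axioms are:
\begin{enumerate}
\item[(4)] $E$ is the direct sum of the $E_i$, $i\in\Z/p\Z$;
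\item[(5)] the operators $[E_i],[F_i]$ make $K(\mathcal C)$ an integrable
$\g$-module;
\item[(6)] $E_i$ maps $\mathcal C_\omega$ to $\mathcal C_{\omega+\alpha_i}$, and
$F_i$ maps $\mathcal C_\omega$ to $\mathcal C_{\omega-\alpha_i}$;
\item[(7)] $F$ is also left adjoint to $E$;
\item[(8)] $y_i\mapsto E^{r-i}XE^{i-1}$ and $\tau_i\mapsto E^{r-i-1}TE^{i-1}$ define
a homomorphism $DH_r\to\End(E^r)$ for each $r$.
\end{enumerate}
\end{definition}

\section{Polynomial functors}

\subsection{The category $\PP$}\label{sec:P}

Let $\V$ be the category of finite dimensional $k$-vector spaces. A functor
$M:\V\to\V$ belongs to $\PP$ if the maps $\Hom(V,W)\to\Hom(M(V),M(W))$ are
polynomial of bounded degree, and to $\PP_d$ if they are all homogeneous of degree
$d$. Morphisms are natural transformations. The category $\PP$ is abelian, and
$\PP=\bigoplus_{d\ge0}\PP_d$ \cite[\S2]{FS}. The \emph{character} $\ch M\in B$
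specializes, for each $n$, to the character of the diagonal torus of $GL_n(k)$ on
$M(k^n)$.

\begin{theorem}\label{simples}
Let $n\ge d$.
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma 3.4]{FS}} The functor $M\mapsto M(k^n)$ is an equivalence
from $\PP_d$ to the finite dimensional polynomial $GL_n(k)$-modules of degree $d$.
\item[(ii)] {\rm\cite[(3.5a)]{Gr}} The simple objects $L_\lambda$ of this category
are indexed by the partitions $\lambda$ of $d$, and $\ch L_\lambda$ has leading term
$x^\lambda$.
\end{enumerate}
\end{theorem}

In particular, objects of $\PP$ have finite length, and
\begin{equation}\label{triangular}
\ch L_\lambda\in s_\lambda+\sum_{\mu<\lambda}\Z s_\mu ,
\end{equation}
where $\mu$ runs over partitions of $d$, ordered lexicographically. So
$\ch:K(\PP)\to B$ is an isomorphism, and we use it to identify the two spaces.

\subsection{Linearization}

Let $\Y_d$ be the full subcategory of $k\Sy_d$-modules whose objects are the direct
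summands of finite direct sums of tensor powers $V^{\otimes d}$, $V\in\V$, up to
isomorphism. The next lemma is a form of the usual description of $\PP_d$ by divided
powers (see e.g.\ \cite{Kr}).

\begin{lemma}\label{lin}
Precomposition with $V\mapsto V^{\otimes d}$ is an equivalence from the category of
$k$-linear functors $\Y_d\to\V$ to $\PP_d$.
\end{lemma}

\begin{proof}
Put $H=\Hom(V,W)$. The space
$\Hom_{\Sy_d}(V^{\otimes d},W^{\otimes d})=(H^{\otimes d})^{\Sy_d}$ is dual to
$S^d(H^*)$, with $f^{\otimes d}$ acting as evaluation at $f$. Hence the homogeneous
polynomial maps of degree $d$ on $H$ are the maps $f\mapsto\ell(f^{\otimes d})$ with
$\ell$ linear. Since $k$ is infinite, the $f^{\otimes d}$ span
$(H^{\otimes d})^{\Sy_d}$. Thus each $M\in\PP_d$ has a unique linear extension to all
equivariant maps between tensor powers. This extension respects composition and
commutes with morphisms of $\PP_d$, since it does so on the $f^{\otimes d}$. Finally,
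linear functors to $\V$ and their morphisms extend canonically to finite direct sums
and direct summands.
\end{proof}

We write $\wh M$ for the linear functor corresponding to $M\in\PP_d$, so that
$M(V)=\wh M(V^{\otimes d})$ and $M(f)=\wh M(f^{\otimes d})$. By linearity, if a torus
acts on $V$, then $\wh M$ takes each weight space of $V^{\otimes d}$ to the weight
space of $M(V)$ of the same weight.

\subsection{Jucys--Murphy elements}

In $k\Sy_d$ put $\sigma_a=(a\ \,a{+}1)$ and $J_b=\sum_{a<b}(a\ b)$. The element $J_b$
commutes with $\Sy_{b-1}$, so the $J_b$ commute with one another. Directly from the
definition,
\begin{equation}\label{JM}
\sigma_aJ_b=J_b\sigma_a\quad(b\neq a,a+1),\qquad J_{a+1}\sigma_a-\sigma_aJ_a=1 .
\end{equation}
These relations show that $\sigma_a$ commutes with $(u-J_a)(u-J_{a+1})$, where $u$ is
an indeterminate. Hence the coefficients of
\[
z_d(u)=(u-J_1)(u-J_2)\cdots(u-J_d)
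\]
are central in $k\Sy_d$. Let $Z_d$ be the algebra that they generate.

An element $\zeta\in Z_d$ acts naturally on the objects of $\Y_d$. Applying $\wh M$
gives an endomorphism $\zeta_M$ of $M\in\PP_d$, which is natural in $M$. On the
functor $\otimes^d:V\mapsto V^{\otimes d}$ this is the usual action of $\zeta$. We
abbreviate $z_d(u)_M$ to $z_M(u)$. For $\omega=\wt(\lambda)$ put
\[
c_\omega(u)=\prod_i(u-i)^{m_i(\lambda)}\in k[u].
\]
The weight $\omega$ and the polynomial $c_\omega(u)$ determine each other.

\begin{lemma}\label{content}
On $L_\lambda$, the operator $z_d(u)$ is the scalar $c_{\wt(\lambda)}(u)$.
\end{lemma}

\begin{proof}
Number the boxes of $\lambda$ by $1,\dots,d$, going down each column and taking the
columns from left to right. For a set $C$ of positions let
$A_C=\sum_{g\in\Sy_C}\sgn(g)g$, and let $A$ be the product of the $A_C$ over the
columns $C$. The image $N$ of $A$ on $\otimes^d$ is a tensor product of exterior
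powers. Let $v_1,\dots,v_n$ be the standard basis of $k^n$, where $n\ge d$. The
highest weight of $N(k^n)$ is $\lambda$, and its weight space is spanned by
\[
w=A(v_{r_1}\otimes\cdots\otimes v_{r_d}),\qquad r_b=\text{the row of box $b$}.
\]

Suppose that box $b$ lies in row $r$ and column $s$. For each of the $r-1$ boxes $a$
above it, $(a\ b)w=-w$. Now let $C$ be one of the $s-1$ earlier columns, and let $m$
be its length. Write $w=A_Cw'$ by omitting the factor $A_C$ from $A$. Only
$v_1,\dots,v_m$ occur in the $m+1$ positions $C\cup\{b\}$ of $w'$, so
\[
\Big(1-\sum_{a\in C}(a\ b)\Big)w=A_{C\cup\{b\}}w'=0 .
\]
Adding these contributions gives $J_bw=(s-r)w$. Hence
$z_d(u)w=c_{\wt(\lambda)}(u)w$.

By Theorem \ref{simples}, $L_\lambda$ is a composition factor of $N$, and its
$\lambda$-weight space is a nonzero subquotient of $kw$. So the coefficients of
$z_{L_\lambda}(u)-c_{\wt(\lambda)}(u)$ are endomorphisms of a simple object with
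nonzero kernel, and they vanish.
\end{proof}

\section{Categorification data}

We now recall the data of \cite[\S5]{HTY} and express them in terms of $\wh M$.

\subsection{The functors $\E$ and $\F$}

For $M\in\PP$, let $\E M(V)$ be the subspace of $M(V\oplus k)$ of weight one for
$1_V\times GL_1(k)$, and let $\F M(V)=M(V)\otimes V$. Both $\E$ and $\F$ are exact,
and $\E$ vanishes on $\PP_0$. Let $\Ind$ and $\Res$ denote induction and restriction
between consecutive symmetric groups.

\begin{proposition}\label{EF}
The functors $\Ind$ and $\Res$ preserve $\bigoplus_d\Y_d$. Naturally in $M\in\PP_d$,
\[
\wh{\E M}\simeq\wh M\circ\Ind\quad(d\ge1),\qquad \wh{\F M}\simeq\wh M\circ\Res .
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the basis vector of the summand $k$ of $V\oplus k$. The weight one
summand of $(V\oplus k)^{\otimes d}$ consists of the tensors containing $\xi$ exactly
once. It is identified with $\Ind V^{\otimes d-1}$, naturally in $V$, by
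\begin{equation}\label{ind}
g\otimes w\longmapsto g(w\otimes\xi)\qquad(g\in\Sy_d,\ w\in V^{\otimes d-1}).
\end{equation}
So $\Ind\Y_{d-1}\subset\Y_d$ and $\E M(V)=\wh M(\Ind V^{\otimes d-1})$. Next,
$\Res V^{\otimes d+1}=V^{\otimes d}\otimes V$, with $\Sy_d$ acting trivially on the
last factor. So $\Res\Y_{d+1}\subset\Y_d$, and linearity gives
$\wh M(\Res V^{\otimes d+1})=M(V)\otimes V$. Now apply Lemma \ref{lin}.
\end{proof}

\begin{corollary}\label{adj}
The functor $\F$ is both left and right adjoint to $\E$.
\end{corollary}

\begin{proof}
Induction and restriction for finite groups are adjoint on both sides. Apply $\wh M$
to the units and counits. The triangle identities are preserved.
\end{proof}

We fix an adjunction $(\E,\F)$. What follows holds for any choice, in particular for
the one in \cite{HTY}.

\subsection{The operators $X$ and $T$}

Choose a basis $v_1,\dots,v_n$ of $V$, put $v_{n+1}=\xi$, and let
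$x_{i,j}\in\mathfrak{gl}(V\oplus k)$ be the matrix units. The operator $X_{M,V}$ on
$\E M(V)$ is the action, by differentiation, of
\[
X_V=\sum_{i=1}^n x_{n+1,i}\,x_{i,n+1}-n\ \in U(\mathfrak{gl}(V\oplus k)).
\]
The operator $T_{M,V}$ on $\E^2M(V)\subset M(V\oplus k\oplus k)$ is induced by
exchanging the two copies of $k$.

By Proposition \ref{EF}, for $M\in\PP_d$ and $r\le d$ we have
\[
\wh{\E^rM}(Y)=\wh M\big(k\Sy_d\otimes_{k\Sy_{d-r}}Y\big)\qquad(Y\in\Y_{d-r}).
\]
If $\gamma\in k\Sy_d$ commutes with $\Sy_{d-r}$, let $\rho(\gamma)$ be the natural
endomorphism $g\otimes y\mapsto g\gamma\otimes y$ of
$k\Sy_d\otimes_{k\Sy_{d-r}}Y$. Note that $\rho$ reverses products.

\begin{proposition}\label{XT}
For $M\in\PP_d$ we have $X_M=\wh M(\rho(J_d))$ and $T_M=\wh M(\rho(\sigma_{d-1}))$.
In particular, $X$ is independent of the basis, $X\in\End(\E)$ and
$T\in\End(\E^2)$.
\end{proposition}

\begin{proof}
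An element $x\in\mathfrak{gl}(V\oplus k)$ acts on $M(V\oplus k)$ as the coefficient
of $t$ in $M(1+tx)=\wh M((1+tx)^{\otimes d})$. As $\wh M$ is a linear functor, the
action of $X_V$ is therefore $\wh M$ applied to its action on
$(V\oplus k)^{\otimes d}$. For $w=v_{i_1}\otimes\cdots\otimes v_{i_{d-1}}$ with all
$i_a\le n$,
\[
x_{n+1,i}\,x_{i,n+1}(w\otimes\xi)=x_{n+1,i}(w\otimes v_i)
=w\otimes\xi+\sum_{a\,:\,i_a=i}(a\ d)(w\otimes\xi).
\]
Summing over $i$ gives $X_V(w\otimes\xi)=J_d(w\otimes\xi)$. Since $X_V$ commutes with
$\Sy_d$, it corresponds to $\rho(J_d)$ under \eqref{ind}.

Applied twice, \eqref{ind} reads $g\otimes w\mapsto g(w\otimes\xi'\otimes\xi)$, where
$\xi'$ and $\xi$ span the two copies of $k$. Exchanging $\xi'$ and $\xi$ replaces $g$
by $g\sigma_{d-1}$.
\end{proof}

\subsection{The weight decomposition of $\PP$}

For $\omega\in P$, let $\PP_\omega$ be the full subcategory of objects all of whose
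composition factors $L_\lambda$ have $\wt(\lambda)=\omega$. These are the
subcategories of \cite[\S5.3]{HTY}. They are introduced there as blocks, by means of
Donkin's theorem \cite{D}, but Definition \ref{def} asks only that $\PP$ be their
direct sum.

\begin{proposition}\label{decomp}
We have $\PP=\bigoplus_{\omega\in P}\PP_\omega$. If $\omega$ is the weight of a
partition of $d$, the projection $\PP_d\to\PP_\omega$ is $M\mapsto\eps_\omega M$ for
an idempotent $\eps_\omega\in Z_d$. For $M\in\PP_\omega$, the coefficients of
$z_M(u)-c_\omega(u)$ are nilpotent.
\end{proposition}

\begin{proof}
By Lemma \ref{content}, $Z_d$ acts on $L_\lambda$ through a homomorphism $Z_d\to k$
which determines, and is determined by, $\wt(\lambda)$. The finite dimensional
commutative algebra $Z_d$ is a product of local algebras, and distinct homomorphisms
to $k$ factor through distinct factors. Let $\eps_\omega$ be the unit of the factor
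belonging to $\omega$. It acts on $L_\lambda$ by $1$ if $\wt(\lambda)=\omega$, and by
$0$ otherwise. All the assertions now follow, because objects have finite length: an
element of $Z_d$ that kills the composition factors of $M$ is nilpotent on $M$, and
is zero on $M$ if it is idempotent.
\end{proof}

From now on $\eps_\omega$ also denotes the exact projection functor
$\PP\to\PP_\omega$. It is zero if $\omega$ is not the weight of a partition.

\section{Categorification of Fock space}

\begin{theorem}\label{main}
For every $p\ge0$, the functors $\E,\F$, the operators $X,T$ and the decomposition
$\PP=\bigoplus_\omega\PP_\omega$ form a $\g$-categorification. The character map is
an isomorphism from $K(\PP)$ to the Fock space representation of $\g$, and it takes
$K(\PP_\omega)$ to the weight space of weight $\omega$.
\end{theorem}

Items (1)--(3) and (7) of Definition \ref{def} were established in the previous
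section. We treat the remaining ones in turn.

\subsection{The functors $\E_i$ and $\F_i$}

The following proposition gives axioms (4) and (6).

\begin{proposition}\label{EiFi}
We have $\E=\bigoplus_{i\in\Z/p\Z}\E_i$ and $\F=\bigoplus_{i\in\Z/p\Z}\F_i$. For
$M\in\PP_\omega$,
\[
\E_iM=\eps_{\omega+\alpha_i}\E M,\qquad \F_iM=\eps_{\omega-\alpha_i}\F M .
\]
\end{proposition}

\begin{proof}
For the claims on $\E$ we may assume that $M\in\PP_\omega$ has degree $d\ge1$. Since
$z_d(u)=(u-J_d)z_{d-1}(u)$ is central, it acts on $\Ind Y$ by
\[
z_d(u)(g\otimes y)=g(u-J_d)\otimes z_{d-1}(u)y .
\]
Applying $\wh M$ and Proposition \ref{XT}, we obtain
\begin{equation}\label{key}
\E(z_M(u))=(u-X_M)\,z_{\E M}(u).
\end{equation}
By naturality, $X_M$ and the coefficients of $\E(z_M(u))$ and $z_{\E M}(u)$ commute
with one another and preserve each summand $\eps_\nu\E M$. Let $a$ be an eigenvalue
of $X_M$ on $(\eps_\nu\E M)(V)\otimes\bar k$, for some $V$. Evaluate \eqref{key} on a
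common eigenvector in the $a$-eigenspace. By Proposition \ref{decomp}, the result is
\[
c_\omega(u)=(u-a)\,c_\nu(u).
\]
Hence $a=i$ for some $i\in\Z/p\Z$, and $\nu=\omega+\alpha_i$. So $\E M$ is the sum of
the $\eps_{\omega+\alpha_i}\E M$, and $i$ is the only eigenvalue of $X_M$ on the
$i$-th summand. This proves the claims on $\E$.

Now suppose that $N=\eps_\nu\F M$ is nonzero. The inclusion $N\to\F M$ corresponds to
a nonzero map $\phi:\E N\to M$. By what was just proved, $\nu+\alpha_i=\omega$ for
some $i$, and $\phi$ factors through the projection onto $\E_iN$. Thus
$\phi\circ(X_N-i)^m=0$ for large $m$, which says that $(X^\circ_M-i)^m$ vanishes on
$N$. The claims on $\F$ follow.
\end{proof}

\subsection{The action of $\g$ on $K(\PP)$}

The functor $\eps_\omega$ induces the projection $[\eps_\omega]$ of $K(\PP)=B$ onto
$K(\PP_\omega)$. The next proposition is what allows us to do without Weyl modules.

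\begin{proposition}\label{diag}
We have $[\eps_\omega]s_\lambda=\delta_{\omega,\wt(\lambda)}\,s_\lambda$.
\end{proposition}

\begin{proof}
We work in the degree $d$ determined by $\omega$. By definition
$[\eps_\omega]\ch L_\lambda=\delta_{\omega,\wt(\lambda)}\ch L_\lambda$. So by
\eqref{triangular} the matrix of $[\eps_\omega]$ in the basis $(s_\lambda)$ is
triangular, with diagonal entries $\delta_{\omega,\wt(\lambda)}$. Since this basis is
orthonormal, it suffices to show that $[\eps_\omega]$ is self-adjoint.

Let $\mu,\nu$ be partitions of $d$, with Young subgroups $\Sy_\mu,\Sy_\nu$. The
product of symmetric powers $S^\mu=S^{\mu_1}\otimes S^{\mu_2}\otimes\cdots$ has
character $h_\mu$, and $\wh{S^\mu}$ is the functor of coinvariants
$k\otimes_{\Sy_\mu}-$. For $n\ge d$, the $\nu$-weight space of $(k^n)^{\otimes d}$ is
the permutation module $k\Sy_d\otimes_{\Sy_\nu}k$. Therefore
\[
\big\langle[\eps_\omega]h_\mu,h_\nu\big\rangle
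=\dim\,(\eps_\omega S^\mu)(k^n)_\nu
=\dim\big(k\otimes_{\Sy_\mu}\eps_\omega k\Sy_d\otimes_{\Sy_\nu}k\big).
\]
The anti-automorphism $g\mapsto g^{-1}$ of $k\Sy_d$ fixes the central element
$\eps_\omega$, because every permutation is conjugate to its inverse. So the last
dimension is symmetric in $\mu$ and $\nu$, as required.
\end{proof}

Thus $K(\PP_\omega)$ is spanned by the $s_\lambda$ with $\wt(\lambda)=\omega$. By the
definitions of $\E$ and $\F$, the operator $[\E]$ extracts the part of degree one in
an extra variable, and $[\F]$ is multiplication by $s_1$. Propositions \ref{EiFi} and
\ref{diag}, together with \eqref{pieri}, now give
\begin{align*}
[\E_i]s_\lambda&=[\eps_{\wt(\lambda)+\alpha_i}]\sum_{\mu\to\lambda}s_\mu
=\sum_{\mu\xrightarrow{i}\lambda}s_\mu,\\
[\F_i]s_\lambda&=[\eps_{\wt(\lambda)-\alpha_i}]\sum_{\lambda\to\mu}s_\mu
=\sum_{\lambda\xrightarrow{i}\mu}s_\mu .
\end{align*}
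These are the formulas \eqref{fock}. This proves axiom (5) and identifies $K(\PP)$,
with its weight decomposition, as the Fock space.

\subsection{The degenerate affine Hecke algebra action on $\E^r$}

Axiom (8) remains. Let $M\in\PP_d$. We may assume $r\le d$, since otherwise
$\E^rM=0$. The functor $\E^{i-1}M$ has degree $d-i+1$, so by Proposition \ref{XT} the
operators assigned to $y_i$ and $\tau_i$ on $\E^rM$ are
\[
\wh M\big(\rho(J_{d-i+1})\big)\qquad\text{and}\qquad\wh M\big(\rho(\sigma_{d-i})\big).
\]
The former commute with one another, and the latter satisfy the Coxeter relations.
The first relation in \eqref{JM} gives $\tau_iy_j=y_j\tau_i$ for $j\ne i,i+1$. Since
$\rho$ reverses products, $\tau_iy_i-y_{i+1}\tau_i$ acts as
\[
\wh M\big(\rho(J_{a+1}\sigma_a-\sigma_aJ_a)\big)=1,\qquad a=d-i,
\]
by the second. Theorem \ref{main} is proved. \qed

\section{Remarks}

\subsection{Weyl functors}
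The isomorphism $K(\PP)\to B$ of \cite{HTY} sends the class of the Weyl functor
$W_\lambda$ to $s_\lambda$. It agrees with ours, since $\ch W_\lambda=s_\lambda$. This
formula was not used above.

\subsection{Linkage}
Suppose that $M\in\PP$ has character $s_\lambda$. By Proposition \ref{diag},
$\eps_\omega M$ has character zero for $\omega\neq\wt(\lambda)$, so
$M\in\PP_{\wt(\lambda)}$. In particular, all composition factors $L_\mu$ of
$W_\lambda$ have $\wt(\mu)=\wt(\lambda)$. The linkage principle for $\PP$ is thus a
consequence of the argument. We have not reproved the other half of Donkin's theorem,
that the nonzero $\PP_\omega$ are indecomposable, which plays no part in Definition
\ref{def}.

\end{document}
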